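\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{assumD}{Assumption D}
\newtheorem*{assumX}{Assumption X}
\newtheorem*{assumT}{Assumption T}
\newcommand{\E}{\mathbb{E}}

\title{Auction design with ambiguity:\\
A short proof that win-lose dependent transfers are optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the design of transfers for maxmin bidders whose priors form a
divergence neighborhood of the seller's belief. Baik and Hwang (2021) proved
that the seller can confine herself to transfers that depend on the
competitor's report only through winning or losing. We give a short proof of
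their theorem in its full generality. We write down one transfer rule, a base
payment plus a bet on winning, and verify that no admissible rule earns more.
The proof needs no procedure for improving a given mechanism, no
differentiation of utilities, and no existence result for worst-case beliefs.
It also dispenses with two of the original hypotheses and gives an optimal
transfer in closed form.
\end{abstract}

\section{Introduction}

We consider a seller whose bidders have maxmin expected utility (MMEU)
preferences \citep{GS89}: each entertains several priors about her competitor
and judges a mechanism by the least favorable one. If transfers are
unrestricted, it is optimal to insure the bidders fully against their
competitors' reports \citep{BOP06}. \citet{BH21} allowed restrictions on
transfers that may rule out full insurance. Their main theorem reduces the
seller's problem to a choice among \emph{win-lose dependent} transfers, and from
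it they derived the optimality of the first-price and all-pay auctions in two
classes of mechanisms.

Their proof improves an arbitrary feasible transfer in stages. The transfer is
first replaced by a conditional expectation, using a general monotonicity
result for worst-case utility. It is repaired if losing has become better than
winning, and it is then shifted to restore incentive compatibility. Four
properties are checked after each stage, and types who almost surely win or
almost surely lose need separate constructions. A further lemma supplies a
belief that minimizes the probability of winning.

In this paper, we show that the competing transfer need not be modified at all.
Let $q$ be a bidder's minimum winning probability and $p\ge q$ her winning
probability under the seller's belief. Consider a bet in which she pays $1-q$
if she wins and receives $q$ if she loses. The bet is fair at $q$, and the
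seller expects to gain $p-q$ per unit staked. Our candidate charges the base
payment given by the envelope formula and adds the largest permitted stake, up
to full insurance.

Our contribution is a direct check that this candidate is optimal. When it
insures a type fully, the usual bound on information rents suffices. When it
does not, the revenue of any competing transfer is also a base payment plus a
stake times $p-q$. Feasibility bounds the base payment by the candidate's, and
the restriction on transfers then bounds the stake. Since we only compare
numbers, the repair, the shift and the boundary constructions disappear. We
retain the rent bound of \citet{BOP06} and an observation of \citet{BH21} about
coarsened beliefs, and we prove both in the form needed.

Section \ref{sec:model} sets out the model, and Section \ref{sec:main} contains
the theorem. Section \ref{sec:app} evaluates the optimal transfer in the two
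leading cases. Section \ref{sec:diss} compares the argument with earlier work.
The two propositions behind the theorem are proved in Appendix \ref{app}.

\section{Model}\label{sec:model}

The model and the assumptions are those of \citet{BH21}.

\subsection{Agents and preferences}

One object is offered to two bidders. Their private valuations are independent
and lie in $\Theta=[\underline\theta,\bar\theta]$, where
$0<\underline\theta<\bar\theta$. The seller's belief about each valuation is an
atomless Borel probability measure $P$.

A divergence $D$ assigns a value in $[0,\infty]$ to any two probability
measures on a common sub-$\sigma$-algebra of the Borel sets. We write
$Q_{\mathcal E}$ for the restriction of $Q$ to $\mathcal E$.

\begin{assumD}
The following hold for all probability measures $Q,R$ on any such
$\sigma$-algebra $\mathcal A$ and all sub-$\sigma$-algebras
$\mathcal E\subset\mathcal A$.

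\noindent\textbf{D1.} $D(R\|R)=0$.

\noindent\textbf{D2.} The map $\epsilon\mapsto D(\epsilon Q+(1-\epsilon)R\|R)$
is continuous on $[0,1]$ whenever $Q$ has a bounded density with respect to $R$.

\noindent\textbf{D3.} $D(Q\|R)<\infty$ implies $Q\ll R$.

\noindent\textbf{D4.} $D(Q_{\mathcal E}\|R_{\mathcal E})\le D(Q\|R)$.

\noindent\textbf{D5.} Equality holds in \textbf{D4} whenever
$dQ_{\mathcal E}/dR_{\mathcal E}=dQ/dR$ holds $R$-almost everywhere.
\end{assumD}

For a fixed $\eta\in(0,\infty)$, a bidder's priors about her competitor are the
Borel probability measures in
\[
\Delta:=\{Q: D(Q\|P)\le\eta\}.
\]
By \textbf{D1} and \textbf{D3}, we have $P\in\Delta$ and $Q\ll P$ for all
$Q\in\Delta$.

\subsection{Mechanism design}

A mechanism consists of an allocation rule $x=(x_1,x_2)$ and a transfer rule
$t=(t_1,t_2)$, both bounded and measurable on $\Theta^2$. Bidder $i$, reporting
$\theta$ against $\theta'$, obtains the object with probability
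$x_i(\theta,\theta')\ge0$ and is charged $t_i(\theta,\theta')$. We require
$x_1(\theta,\theta')+x_2(\theta',\theta)\le1$. Define\footnote{\citet{BH21}
write $X_i$, $X_i^{\min}$ and $U_i^{\min}$ for our $p_i$, $q_i$ and $U_i$.}
\begin{align*}
p_i(\theta)&:=\E_P[x_i(\theta,\cdot)], &
q_i(\theta)&:=\inf_{Q\in\Delta}\E_Q[x_i(\theta,\cdot)],\\
T_i(\theta)&:=\E_P[t_i(\theta,\cdot)], &
U_i(\theta)&:=\inf_{Q\in\Delta}\E_Q[\theta x_i(\theta,\cdot)-t_i(\theta,\cdot)].
\end{align*}
The seller's revenue is $\operatorname{Rev}(t):=\sum_i\int_\Theta T_i\,dP$.

\begin{definition}
The mechanism $(x,t)$ is feasible if, for all $i$ and $v,\theta\in\Theta$, it
satisfies individual rationality, $U_i(v)\ge0$, and incentive compatibility,
\[
U_i(v)\ge\inf_{Q\in\Delta}\E_Q[v\,x_i(\theta,\cdot)-t_i(\theta,\cdot)].
\]
\end{definition}

The allocation rule is fixed throughout, and transfers must belong to a class
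$\mathcal T$.

\begin{assumX}
For each $i$: (i) $x_i(\theta,\theta')\in\{0,1\}$ whenever $\theta'\ne\theta$;
(ii) $p_i(\theta)<1$ whenever $\theta<\bar\theta$; (iii) $q_i$ is
non-decreasing.
\end{assumX}

\begin{assumT}
There are constants $0\le\alpha\le\beta\le1$ and $K\ge0$ such that $\mathcal T$
consists of the transfer rules satisfying
\[
\alpha t_i(\theta,\theta^w)-\beta t_i(\theta,\theta^l)\le K
\]
for all $i$, all $\theta<\bar\theta$, and all $\theta^w,\theta^l$ with
$x_i(\theta,\theta^w)=1$ and $x_i(\theta,\theta^l)=0$.
\end{assumT}

\noindent\textbf{Optimal Transfer Problem (P).} Maximize
$\operatorname{Rev}(t)$ over all $t\in\mathcal T$ for which $(x,t)$ is feasible.

\section{Main Result}\label{sec:main}

\subsection{Statement}

\begin{definition}\label{def:wl}
A transfer rule $t$ is win-lose dependent if there are functions
$t_i^w,t_i^l:\Theta\to\mathbb R$ such that, for all $i,\theta,\theta'$,
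\[
t_i(\theta,\theta')=t_i^w(\theta)x_i(\theta,\theta')
+t_i^l(\theta)[1-x_i(\theta,\theta')]
\quad\text{and}\quad t_i^w(\theta)-t_i^l(\theta)\le\theta .
\]
\end{definition}

\noindent\textbf{Reduced Problem (R).} Maximize $\operatorname{Rev}(t)$ over
all transfer rules such that
\begin{itemize}
\item[(i)] $t$ is win-lose dependent;
\item[(ii)] $U_i(\theta)=u_i(\theta):=\int_{\underline\theta}^\theta q_i(z)\,dz$
for all $i$ and $\theta$;
\item[(iii)] $t\in\mathcal T$.
\end{itemize}

Each constraint on $t$ concerns a single bidder, so we drop the index $i$ from
now on. Put
\[
\gamma:=\beta-\alpha\ge0,\qquad
c(\theta):=\alpha+\gamma q(\theta)\ge0,\qquad
b(\theta):=\theta q(\theta)-u(\theta).
\]
Since $q$ is non-decreasing, $u(\theta)\le(\theta-\underline\theta)q(\theta)$,
and hence $b\ge0$. Our candidate is
\begin{equation}\label{eq:candidate}
\begin{split}
t^*(\theta,\theta')&:=b(\theta)+s^*(\theta)\,[x(\theta,\theta')-q(\theta)],\\
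s^*(\theta)&:=\max\{s\in[0,\theta]:\ c(\theta)s\le K+\gamma b(\theta)\}.
\end{split}
\end{equation}
We call $b$ the \emph{base payment} and $s^*$ the \emph{stake}. The stake equals
$\theta$ where $c=0$ and $\min\{\theta,(K+\gamma b)/c\}$ elsewhere, so $t^*$ is
bounded and measurable.

\begin{theorem}\label{thm:main}
Under Assumptions D, X and T, every solution of \textnormal{(R)} is a solution
of \textnormal{(P)}. Moreover, $t^*$ solves both problems. These conclusions
remain true without \textbf{D2} and Assumption X (ii).
\end{theorem}

The first sentence is Theorem 1 of \citet{BH21}.

\subsection{Proof}\label{sec:proof}

We check that the candidate is admissible and then that nothing admissible
earns more. Both propositions hold under the hypotheses of Theorem
\ref{thm:main}, without \textbf{D2} and Assumption X (ii).

\begin{proposition}[Admissibility]\label{prop:adm}
Every transfer rule satisfying the constraints of \textnormal{(R)} satisfies
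those of \textnormal{(P)}. The rule $t^*$ satisfies the constraints of
\textnormal{(R)}.
\end{proposition}

The proof is in Appendix \ref{app}. The reason for feasibility is that the bet
is fair at the minimum winning probability. A bidder with valuation $v$ who
reports $\theta$ therefore gets at most $vq(\theta)-b(\theta)$, whatever the
stake.

\begin{proposition}[Revenue bound]\label{prop:bound}
If $t$ satisfies the constraints of \textnormal{(P)}, then for each bidder and
each $\theta<\bar\theta$,
\begin{equation}\label{eq:bound}
T(\theta)\le b(\theta)+s^*(\theta)\,[p(\theta)-q(\theta)].
\end{equation}
\end{proposition}

This is also proved in Appendix \ref{app}. Outside the cases settled by the
rent bound, we write $T(\theta)=a+s(p-q)$ and show that $a\le b$ and $s\le s^*$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right side of \eqref{eq:bound} is $\E_P[t^*(\theta,\cdot)]$, and
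$P(\{\bar\theta\})=0$. Thus $\operatorname{Rev}(t)\le\operatorname{Rev}(t^*)$
for every $t$ satisfying the constraints of (P). By Proposition \ref{prop:adm},
$t^*$ solves both problems. Any other solution of (R) also earns
$\operatorname{Rev}(t^*)$ and satisfies the constraints of (P), so it solves (P).
\end{proof}

\section{Optimal transfer rules: the two leading cases}\label{sec:app}

\citet[Propositions 3 and 4]{BH21} follow their theorem by solving (R) for two
classes of transfers. Their optimal rules can now be read off from
\eqref{eq:candidate}, using $t^l=b-qs^*$ and $t^w=t^l+s^*$.

\subsection{Limited premium transfers}

Let $\alpha=0$ and $\beta=1$, which caps the loser's premium at $K$. The
restriction on the stake is $qs\le\theta q+K-u$. If $u\le K$, then
$s^*=\theta$. If $u>K$, then $q>0$ and $s^*=\theta-(u-K)/q$. Hence
\[
(t^w,t^l)=
\begin{cases}
(\theta-u,\ -u)&\text{if }u\le K,\\
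\bigl(\theta-K-(u-K)/q,\ -K\bigr)&\text{if }u>K.
\end{cases}
\]
For $K\ge u(\bar\theta)$ this is full insurance. For $K=0$ only the winner
pays, and the amount depends only on her own report, as in a first-price
auction.

\subsection{Winner-favored transfers}

Let $\alpha=\beta=1$ and $K=0$, so that winning never costs more than losing.
Then $s^*=0$ and $t^w=t^l=b$. The bidder pays the same amount in either event,
as in an all-pay auction.

\section{Discussion}\label{sec:diss}

\subsection{Related literature}

\paragraph{The original proof.}
The only earlier proof of the theorem known to us is that of
\citet{BH21}.\footnote{The second chapter of \citet{Baik23} also treats optimal
auctions with MMEU bidders; we have seen only its abstract. \citet{BH22} study
a different question, revenue comparisons for an ambiguity averse seller.} We
owe three ideas to that paper. One is to look at average payments on the
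winning and losing events. Another is that \textbf{D4} and \textbf{D5} keep a
coarsened prior inside $\Delta$; our display \eqref{eq:coarse} is the two-event
case of their observation. The third is that, in their two applications, the
best reduced transfer makes the winning and losing payoffs as close as
possible. This suggested \eqref{eq:candidate}.

What is new is to begin with that formula and compare it directly with every
feasible transfer. This removes the staged construction and the three cases in
their Corollary 1, together with the repair lemma in their Appendix B. Because
we never evaluate the worst-case utility of a modified transfer, we do not need
their Proposition 2, on monotonicity under conditional expectations. (For risk
measures that property is called dilatation monotonicity; see \citealp{CG07}.)
Because the relevant expressions are affine in the winning probability, an
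infimum serves as well as a minimum. Their lemma on the existence of a
minimizing belief therefore drops out, and \textbf{D2} with it.

\paragraph{Auctions with ambiguity.}
The rent bound $U\ge u$ and its use to establish the optimality of full
insurance are due to \citet{BOP06}; \citet{Wol16} gives a related envelope
inequality for maxmin agents. We obtain the bound by the familiar device of
adding up downward incentive constraints. This takes the place of the Lipschitz
estimate and almost-everywhere differentiation in \citet{BH21}. The passage
from monotonicity of $q$ to incentive compatibility follows \citet{Mye81}.

\paragraph{Side bets.}
Adding a fair lottery on competitors' reports to a bidder's payment is a
classical device \citep{CM88}. There the lottery exploits correlation between
types. Here it exploits the difference between $p$ and $q$.

\subsection{Conclusion}

The optimality of win-lose dependent transfers comes down to a bound on a base
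payment and a bound on a stake. The proof uses three facts about the set of
priors: it contains $P$, its members are absolutely continuous with respect to
$P$, and it contains $Q(W)P(\cdot\mid W)+Q(W^c)P(\cdot\mid W^c)$ whenever it
contains $Q$ and $0<P(W)<1$. Theorem \ref{thm:main} therefore holds for every
set of priors with these properties, whether or not it comes from a divergence.

\appendix

\section{Proofs for Section \ref{sec:proof}}\label{app}

Any pair of winning and losing payments can be written uniquely as $a+s(1-q)$
and $a-sq$, where $s$ is their difference. In these coordinates, the expression
restricted by Assumption T is
\begin{equation}\label{eq:identity}
\alpha[a+s(1-q)]-\beta[a-sq]=cs-\gamma a .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
By Definition \ref{def:wl}, constraint (i) of (R) says that
\[
t(\theta,\theta')=a(\theta)+s(\theta)[x(\theta,\theta')-q(\theta)]
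\quad\text{with } s(\theta)\le\theta .
\]
Under such a rule and a prior $Q\in\Delta$, type $v$ reporting $\theta$ expects
\[
vq(\theta)-a(\theta)
+(v-s(\theta))\bigl(\E_Q[x(\theta,\cdot)]-q(\theta)\bigr).
\]
The last factor is non-negative and has infimum zero over $\Delta$. Her
worst-case utility is therefore at most $vq(\theta)-a(\theta)$, with equality
when $v=\theta$, since $\theta\ge s(\theta)$. So, given (i), constraint (ii) is
equivalent to $a=b$. In that case $U=u\ge0$, and reporting $\theta$ gives type
$v$ at most
\[
vq(\theta)-b(\theta)=u(\theta)+(v-\theta)q(\theta)\le u(v)=U(v),
\]
because $q$ is non-decreasing. This proves feasibility.

The rule $t^*$ has $a=b$ and $s^*(\theta)\le\theta$, so it satisfies (i) and
(ii). It satisfies (iii) by \eqref{eq:identity}, since $cs^*-\gamma b\le K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
\textbf{Step 1: the rent bound.} For $z<v$, incentive compatibility gives
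\[
U(v)\ge\inf_{Q\in\Delta}
\bigl\{\E_Q[zx(z,\cdot)-t(z,\cdot)]+(v-z)\E_Q[x(z,\cdot)]\bigr\}
\ge U(z)+(v-z)q(z).
\]
Fix $\theta<\bar\theta$ and add these inequalities along a partition of
$[\underline\theta,\theta]$. Since $U(\underline\theta)\ge0$ and the monotone
function $q$ is Riemann integrable, letting the mesh tend to zero yields
$U(\theta)\ge u(\theta)$.

From here on $p,q,b,c,s^*$ denote values at $\theta$. Let
$W:=\{\theta':x(\theta,\theta')=1\}$. By Assumption X (i), $x(\theta,\cdot)$ is
the indicator of $W$ except possibly at the point $\theta$, which is null under
every $Q\in\Delta$. Thus $p=P(W)$ and $q=\inf_{Q\in\Delta}Q(W)\le p$, and the
inequality $U(\theta)\ge u(\theta)=\theta q-b$ reads
\begin{equation}\label{eq:rent}
\E_Q[t(\theta,\cdot)]\le b+\theta\,(Q(W)-q)\qquad\text{for all }Q\in\Delta .
\end{equation}
Taking $Q=P$ proves \eqref{eq:bound} if $s^*=\theta$ or $p=q$.

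\medskip
\noindent\textbf{Step 2: base payment and stake.} Suppose now that $s^*<\theta$
and $q<p$. The first inequality and \eqref{eq:candidate} give $c>0$ and
$cs^*=K+\gamma b$. The second gives $0<p<1$, since $p=1$ would force $q=1$ by
absolute continuity. Define the numbers $a$ and $s$ by
\[
\E_P[t(\theta,\cdot)\mid W]=a+s(1-q),\qquad
\E_P[t(\theta,\cdot)\mid W^c]=a-sq .
\]
Then $T(\theta)=a+s(p-q)$, so it suffices to show that $a\le b$ and $s\le s^*$.

Given $Q\in\Delta$, let $r:=Q(W)$ and
$\bar Q:=rP(\cdot\mid W)+(1-r)P(\cdot\mid W^c)$. The measures $\bar Q$ and $Q$
agree on $\mathcal E:=\{\emptyset,W,W^c,\Theta\}$. The density $d\bar Q/dP$ is
constant on $W$ and on $W^c$, so it equals
$d\bar Q_{\mathcal E}/dP_{\mathcal E}$. By \textbf{D5} and \textbf{D4},
\begin{equation}\label{eq:coarse}
D(\bar Q\|P)=D(Q_{\mathcal E}\|P_{\mathcal E})\le D(Q\|P)\le\eta .
\end{equation}
Hence \eqref{eq:rent} applies to $\bar Q$ and gives
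$a+s(r-q)\le b+\theta(r-q)$. Letting $r=Q(W)$ approach its infimum $q$, we
obtain $a\le b$.

Finally, integrate the inequality of Assumption T with respect to
$P(\cdot\mid W)$ in $\theta^w$ and $P(\cdot\mid W^c)$ in $\theta^l$. By
\eqref{eq:identity}, the result is $cs-\gamma a\le K$. Therefore
\[
cs\le K+\gamma a\le K+\gamma b=cs^*,
\]
and $s\le s^*$ because $c>0$.
\end{proof}

\end{document}
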